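\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\title{Ejection-collision orbits between the primaries for every mass ratio:\\ the sharp range of the Jacobi constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study orbits of the planar circular restricted three body problem which are ejected from one primary and collide with the other. Such orbits were known for small mass ratios at special energies and, by computer assisted proofs, at particular parameter values and along particular branches. We prove that they exist for every mass ratio $\mu$ and every Jacobi constant $C\le 2$. The bound is optimal: for any $C>2$ there are none once $\mu$ is small. We obtain a transverse orbit for every $C\le1$ and, for each $\mu$, for all but finitely many $C\in(1,2]$. For $C<\mu(1-\mu)$ we obtain infinitely many orbits. No proof uses a computer.
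\end{abstract}

\section{Introduction}

The planar circular restricted three body problem (PCRTBP) describes a massless particle attracted by two primaries, of masses $m_1=1-\mu$ and $m_2=\mu$, which move on circles. Here $\mu\in(0,1/2]$. We normalize the Jacobi constant $C$ as in \cite{CKM,Sz}, so that $C=3$ at the libration point $L_4$.

A \emph{primary-to-primary orbit} is a solution on a bounded open time interval which tends to one primary at the initial time and to the other at the final time. In particular, it has no collisions in between. Whether such orbits exist is the first question posed by Capi\'nski, Kepley and Mireles James in \cite{CKM}. Their Theorem~1 gives, with computer assistance, a transverse orbit in each direction for $\mu=1/4$ and $C=3.2$. We consider all mass ratios at once and ask the following.

\begin{itemize}
\item \textbf{Q1:} \emph{For which $C$ is there a primary-to-primary orbit, whatever the masses?}
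\item \textbf{Q2:} \emph{Is it a transverse intersection of the ejection and collision manifolds?}
\item \textbf{Q3:} \emph{Can there be infinitely many such orbits in one energy level?}
\end{itemize}

A reversing symmetry exchanges orbits from $m_1$ to $m_2$ with orbits from $m_2$ to $m_1$, so every result below holds in both directions. We call an orbit from $m_1$ to $m_2$ \emph{direct} if it stays in a certain open half disc, whose diameter is the segment between the primaries (Definition~\ref{def:direct}). The first two theorems answer Q1 completely.

\begin{theorem}\label{thm:exist}
For every $\mu\in(0,1/2]$ and every $C\le2$ the PCRTBP has a direct orbit from $m_1$ to $m_2$. Along it the distance to $m_1$ increases and the distance to $m_2$ decreases. Its time of flight is less than $\arcsin\big((3-C)^{-1/2}\big)\le\pi/2$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
For every $\delta>0$ there is $\mu_0>0$ such that, if $0<\mu<\mu_0$ and $C\ge2+\delta$, the PCRTBP has no primary-to-primary orbit of any kind. Consequently, primary-to-primary orbits with Jacobi constant $C$ exist for all mass ratios if and only if $C\le 2$.
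\end{theorem}

The next two theorems concern Q2 and Q3. Transversality is always relative to the energy level.

\begin{theorem}\label{thm:trans}
Let $\mu\in(0,1/2]$.
\begin{enumerate}
\item For every $C\le1$ there is exactly one direct orbit. It is transverse and depends analytically on $(\mu,C)$.
\item For every $C\le2$ there are finitely many direct orbits. There are $\varepsilon>0$ and a finite set $E\subset(1,2]$, both depending on $\mu$, such that a transverse direct orbit exists for every $C\in(-\infty,2+\varepsilon)\setminus E$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:inf}
For every $\mu\in(0,1/2]$ and every $C<\mu(1-\mu)$ there are infinitely many orbits from $m_1$ to $m_2$ with Jacobi constant $C$.
\end{theorem}

\begin{remark}[The threshold]
Let $C^*(\mu)$ be the supremum of the Jacobi constants of primary-to-primary orbits. By Theorems~\ref{thm:sharp} and~\ref{thm:trans}, $C^*(\mu)>2$ for every $\mu$, and $C^*(\mu)\to2$ as $\mu\to0$. For $C<3$ the Hill's region is the whole plane, so the obstruction in Theorem~\ref{thm:sharp} is not caused by zero velocity curves.
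\end{remark}

\begin{remark}[What is not proved]
We do not determine $C^*(\mu)$ for a given $\mu$. In particular we do not recover the orbit of \cite{CKM} at $(\mu,C)=(1/4,3.2)$, an energy at which, by Theorem~\ref{thm:sharp}, no result for all masses is possible. We do not know whether $E$ can be taken empty, or whether Theorem~\ref{thm:inf} extends to all $C\le2$.
\end{remark}

After a short review of the literature, Section~\ref{sec:setup} fixes notation and recalls the regularization of collisions. Sections~\ref{sec:exist}--\ref{sec:inf} prove Theorems~\ref{thm:exist}--\ref{thm:inf} in order. Two computations are deferred to the appendix.

\section*{Literature review}

\subsection{Perturbative and topological results}

Llibre \cite{Ll} found primary-to-primary orbits when $\mu$ is small and $C$ is sufficiently negative. Guardia, Lamas and Seara \cite{GLS} obtained, for small $\mu$ and $C=O(\mu)$, both a ballistic orbit between the primaries and a sequence of arbitrarily large ones.

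More is known about orbits which return to the primary that ejected them; see \cite{LL,SORS} for perturbative results and \cite{FZ,BF} for results from Floer theory. For two different primaries, Bro\'ci\'c and Frauenfelder \cite{BF} showed that the wrapped Floer homology vanishes slightly above the first critical energy, and asked whether its chain complex might still be nontrivial. Theorem~\ref{thm:sharp} shows that there are no orbits to generate it when $\mu$ is small.

\subsection{Computer assisted results}

Arioli and Mireles James \cite{AM} extended the work of \cite{CKM}. They validated primary-to-primary orbits at four further parameter pairs, with $\mu=1/2$ or the Earth--Moon mass ratio. They also validated two branches with $C\approx3.203$, on which $\mu$ runs from about $0.1991$ to $1/2$, and short branches in $C$. The latter end in folds at $C\approx2.06372$ for $\mu=1/2$ and at $C\approx2.00208$ for the Earth--Moon ratio. Both folds lie only slightly above our threshold.

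\begin{remark}[Relation to earlier methods]
Theorem~\ref{thm:exist} is proved by shooting, in the tradition of Birkhoff \cite{Bi} and Wa\.zewski \cite{Wa}. The new ingredient is a pair of monotone functions whose sum equals $C-2$ on the circle having the primaries as ends of a diameter. Theorem~\ref{thm:sharp} uses invariant tori which pass through collision, as Chenciner and Llibre \cite{CL} did for large $C$. Theorem~\ref{thm:trans} combines Sturm comparison for Hill's equation of normal displacements with a parity argument in the spirit of Dancer \cite{Da}. For Theorem~\ref{thm:inf} we minimize the action on a branched cover, an idea familiar from the $n$-centre problem \cite{Bo}, and cut and paste minimizers as in Hedlund \cite{He}.
\end{remark}

\section{Problem setup}\label{sec:setup}

\subsection{Equations and symmetries}

We identify the plane with $\mathbb C$ and write $a\cdot b=\operatorname{Re}(\bar ab)$ and $a\wedge b=\operatorname{Im}(\bar ab)$. If $z$ is the rotating coordinate of \cite{CKM}, we use $w=x+iy=\mu-z$. The primaries are then at $a_1=0$ and $a_2=1$. Put
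\[
r_j=|w-a_j|,\qquad M=m_1r_1^2+m_2r_2^2,\qquad U=\frac{m_1}{r_1}+\frac{m_2}{r_2},\qquad \alpha_j=m_j(r_j^{-3}-1),
\]
and $\Omega=M/2+U$. With $v=|w'|$, the equation of motion and the Jacobi integral are
\begin{equation}\label{eq:motion}
w''+2iw'=\nabla\Omega=-\alpha_1w-\alpha_2(w-1),\qquad v^2=M+2U-C.
\end{equation}

The map $w(t)\mapsto\bar w(-t)$ takes solutions to solutions and reverses the direction of a primary-to-primary orbit. The map
\[
R:\ w(t)\mapsto1-\bar w(-t)
\]
takes solutions to solutions of the problem with the masses exchanged. In order to use $R$ we allow any $m_1,m_2>0$ with $m_1+m_2=1$, except in Section~\ref{sec:kam}.

\begin{definition}\label{def:direct}
Let $d=w\cdot(1-w)=\frac12(1-r_1^2-r_2^2)$. Then $\Delta=\{y>0,\ d>0\}$ is the open upper half disc with diameter $[0,1]$. An orbit from $m_1$ to $m_2$ is \emph{direct} if it is contained in $\Delta$.
\end{definition}

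In $\Delta$ we have $r_j<1$ and $\alpha_j>0$. The symmetry $R$ takes direct orbits to direct orbits.

We use the inertial angular momenta about the two primaries,
\[
h_j=(w-a_j)\wedge w'+r_j^2 .
\]
Taking the wedge product of \eqref{eq:motion} with $w-a_j$ gives
\begin{equation}\label{eq:h}
h_1'=-\alpha_2y,\qquad h_2'=\alpha_1y .
\end{equation}

\subsection{Regularization of collisions}

We recall the Levi-Civita regularization at $m_1$; see \cite[Chapter 3]{Sz}. Set $w=\zeta^2$, $w'+iw=\varpi/(2\bar\zeta)$ and $dt=4|\zeta|^2ds$. Solutions with Jacobi constant $C$ correspond to solutions on the zero level of the Hamiltonian
\begin{equation}\label{eq:K}
K=\tfrac12|\varpi|^2+2|\zeta|^2(C-\zeta\wedge\varpi)-4m_1-4m_2|\zeta|^2\Big(\frac1{r_2}-x+\frac12\Big),
\end{equation}
which is real analytic for $|\zeta|<1$. Collisions with $m_1$ form the circle $\zeta=0$, $|\varpi|^2=8m_1$. Its forward and backward orbits form the \emph{ejection} and \emph{collision manifolds} of $m_1$. The same construction applies at $m_2$. An orbit from $m_1$ to $m_2$ is \emph{transverse} if the ejection manifold of $m_1$ and the collision manifold of $m_2$ meet transversally along it, within the energy level.

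For each $C$, the orbits ejected from $m_1$ at $t=0$ thus form a family $w_\varphi$, indexed by the initial direction $\varphi\in\R/2\pi\mathbb Z$. We have
\begin{equation}\label{eq:exp}
w_\varphi(t)=\kappa\,t^{2/3}e^{i\varphi}\big(1+O(t^{1/3})\big),\qquad \kappa=(9m_1/2)^{1/3},
\end{equation}
where the last factor is real analytic in $t^{1/3}$, $\varphi$, $C$ and $\mu$. In particular the expansion may be differentiated, and it is locally uniform in the parameters.

\begin{lemma}\label{lem:start}
As $t\to0^+$ we have $h_1=O(t^{7/3})$ and $\arg w_\varphi=\varphi-t+O(t^2)$. The orbit $w_\varphi$ lies in $\Delta$ for small $t>0$ if and only if $0<\varphi<\pi/2$. The orbits $w_0$ and $w_{\pi/2}$ lie outside $\overline\Delta$ for small $t>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:exp}, $h_1\to0$. Since $\alpha_2=O(r_1)$, equation \eqref{eq:h} gives $h_1'=O(t^{4/3})$. Hence $h_1=O(t^{7/3})$, and $(\arg w)'=-1+h_1/r_1^2=-1+O(t)$. For $\varphi=0$ it follows that $y<0$. For $\varphi=\pi/2$ we have $\cos(\arg w)=O(t)$, so $d=r_1(\cos(\arg w)-r_1)<0$. The other directions are covered by \eqref{eq:exp}.
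\end{proof}

\section{Existence of direct orbits}\label{sec:exist}

\subsection{Two monotone quantities}

Define
\[
\sigma_1(r)=\frac{2m_1}r+m_2(3-r^2)-C,\qquad \sigma_2(r)=\frac{2m_2}r+m_1(3-r^2)-C,
\]
and
\[
Q_j=(r_j')^2-\sigma_j(r_j),\qquad j=1,2.
\]
The symmetry $R$ exchanges $h_1$ with $h_2$, and $Q_1$ with $Q_2$. Let $g(r)=r^2+2/r-3=(1-r)^2(r+2)/r$. Since $g\ge0$,
\begin{equation}\label{eq:sigma}
\sigma_j(r)\ge3-C-r^2 .
\end{equation}
In particular $\sigma_j(r)>0$ when $r<1$ and $C\le2$.

\begin{lemma}\label{lem:Q}
Let $\{j,k\}=\{1,2\}$. Along any solution with Jacobi constant $C$,
\begin{align}
Q_j&=m_k\,g(r_k)+2h_j-h_j^2/r_j^2,\label{eq:Qh}\\
Q_j'&=2r_j'\Big(\frac{h_j^2}{r_j^3}+\frac{\alpha_kd}{r_j}\Big),\label{eq:Qdot}\\
Q_1+Q_2&=C-2\qquad\text{whenever } d=0.\label{eq:key}
\end{align}
\end{lemma}

\begin{proof}
In polar coordinates about $a_j$ we have $v^2=(r_j')^2+(h_j-r_j^2)^2/r_j^2$. The Jacobi integral can be written $v^2-r_j^2=\sigma_j(r_j)+m_kg(r_k)$. Together these give \eqref{eq:Qh}.

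The radial component of \eqref{eq:motion} is
\[
r_j''=\frac{h_j^2}{r_j^3}-r_j-\alpha_jr_j+\frac{\alpha_kd}{r_j}.
\]
Here $-r_j-\alpha_jr_j=-m_j/r_j^2-m_kr_j$ is half the derivative of $\sigma_j$ at $r_j$. This gives \eqref{eq:Qdot}.

If $d=0$, then $w$ and $w-1$ are orthogonal, so $(r_1')^2+(r_2')^2=v^2$. Therefore
\[
Q_1+Q_2=(M+2U-C)-(2U+3-m_2r_1^2-m_1r_2^2-2C)=r_1^2+r_2^2-3+C=C-2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mono}
Let $C\le2$ and suppose that $w_\varphi(t)\in\Delta$ for $0<t<t_*$. On this interval $h_1<0$, the function $Q_1$ is positive and increasing, and $r_1'>\sqrt{\sigma_1(r_1)}$. Moreover $t_*<\arcsin\big((3-C)^{-1/2}\big)$.

Along a direct orbit we also have $h_2<0$, $Q_2>0$ and $r_2'<-\sqrt{\sigma_2(r_2)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:start} and \eqref{eq:Qh}, both $h_1$ and $Q_1$ tend to $0$ as $t\to0^+$. So $h_1<0$ by \eqref{eq:h}. Initially $r_1'>0$. As long as this holds, \eqref{eq:Qdot} shows that $Q_1$ increases, and hence $(r_1')^2>\sigma_1(r_1)>0$. Thus $r_1'$ has no first zero in $(0,t_*)$.

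The bound on $t_*$ follows by integrating $r_1'>\sqrt{3-C-r_1^2}$, since $r_1<1$. The last assertion follows by applying $R$.
\end{proof}

\subsection{The shooting argument}

Let $Z$ be the set of $(\varphi,C)\in(0,\pi/2)\times(-\infty,2]$ for which $w_\varphi$ is direct. By Lemma~\ref{lem:mono}, Theorem~\ref{thm:exist} is a consequence of the next lemma.

\begin{lemma}\label{lem:shoot}
For every $C\le2$ the set $Z_C=\{\varphi:(\varphi,C)\in Z\}$ is nonempty. The part of $Z$ over any compact interval of values of $C$ is compact.
\end{lemma}

\begin{proof}
In the energy level consider the open set
\[
\mathcal N=\{w\in\Delta,\quad r_2'<0,\quad h_2<0,\quad Q_2>0\}.
\]
Let $0<\varphi<\pi/2$. By \eqref{eq:exp}, $x'$ and $y'$ tend to $+\infty$ as $t\to0^+$. Hence $r_2'\to-\infty$, $h_2\to-\infty$ and $Q_2\to+\infty$. So the orbit starts in $\mathcal N$, and it stays there for a time which is locally uniform in $(\varphi,C)$.

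Let $(0,t_*)$ be the maximal interval on which the orbit lies in $\mathcal N$. It is bounded by Lemma~\ref{lem:mono}. If the decreasing function $r_2$ tends to $0$ as $t\to t_*$, the orbit is direct. Conversely, a direct orbit never leaves $\mathcal N$, by Lemma~\ref{lem:mono}.

\emph{Step 1: how an orbit can leave.} Suppose that $w_\varphi$ is not direct. At $t_*$ it is at a regular point, where
\[
0<r_1,r_2<1,\qquad Q_1>0,\qquad Q_2\ge0,\qquad h_2\le0 .
\]
The following inequalities are then still strict at $t_*$.
\begin{itemize}
\item $r_2'<0$, because $(r_2')^2\ge\sigma_2(r_2)>0$.
\item $d>0$, because otherwise \eqref{eq:key} would give $0<Q_1+Q_2=C-2$.
\item $y>0$, because otherwise $0<x<1$ and $y'\le0$, so that $h_2=r_2^2-(1-x)y'>0$.
\end{itemize}
Hence $h_2=0$ or $Q_2=0$ at $t_*$. These cases exclude each other, since $h_2=0$ implies $Q_2=m_1g(r_1)>0$ by \eqref{eq:Qh}. Both exits are transversal, since $h_2'>0$ by \eqref{eq:h} and $Q_2'<0$ by \eqref{eq:Qdot}.

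Let $\mathcal E_h$ and $\mathcal E_Q$ be the sets of $(\varphi,C)$ with the two kinds of exit. We have shown that they are disjoint and relatively open, and that their union is the complement of $Z$.

\emph{Step 2: both exits occur.} Let $C$ range over a compact interval. By \eqref{eq:exp} and Lemma~\ref{lem:start}, we can choose $t_1>0$ so small that $w_0(t_1)$ and $w_{\pi/2}(t_1)$ lie outside $\overline\Delta$ and, on $(0,t_1]$,
\[
r_2>\tfrac12\ \text{ for all }\varphi,\qquad Q_2>0\ \text{ for }\varphi\in[0,\tfrac\pi4],\qquad h_2<0\ \text{ for }\varphi\in[\tfrac\pi4,\tfrac\pi2].
\]
If $\varphi$ is close to $0$ or $\pi/2$, then $w_\varphi(t_1)\notin\Delta$, so $t_*\le t_1$ and the orbit is not direct. It follows that $(\varphi,C)\in\mathcal E_h$ for $\varphi$ near $0$ and $(\varphi,C)\in\mathcal E_Q$ for $\varphi$ near $\pi/2$, uniformly in $C$.

This proves the compactness. Since $(0,\pi/2)$ is connected, it also proves that $Z_C\neq\emptyset$.
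\end{proof}

\section{Confinement for $C>2$}\label{sec:kam}

We use Moser's twist theorem \cite{Mo} in the following form. Let $P_0(\theta,h)=(\theta+\omega(h),h)$ be analytic on $\mathbb T\times[a,b]$, with $\omega'\ne0$. There is an integer $l$ such that every smooth exact area preserving map sufficiently $C^l$-close to $P_0$ has an invariant curve which is a graph over $\mathbb T$ and lies in $a<h<b$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By symmetry it suffices to show that orbits ejected from $m_1=1-\mu$ stay in $r_1<1$.

On the circle $r_1=4/5$ we have $2\Omega\to3.14$ as $\mu\to0$. So for small $\mu$ no orbit with $C\ge4$ can reach this circle. By compactness of $[2+\delta,4]$, it remains to treat $(\mu,C)$ close to $(0,C_0)$, for a fixed $C_0>2$.

We work on $\{K=0\}$ modulo $(\zeta,\varpi)\mapsto(-\zeta,-\varpi)$, so that orbits are continued through collisions with $m_1$. In the region $r_1<1$ the Hamiltonian \eqref{eq:K} is analytic in $(\mu,C)$, also at $\mu=0$. Write $\theta=\arg w$ and $h=h_1$.

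For $(\mu,C)=(0,C_0)$, the angular momentum $h$ is conserved. When $h$ is small, the motion in the inertial frame is a Kepler ellipse, degenerate if $h=0$. Its semimajor axis is $(C_0-2h)^{-1}$ and its period is $T(h)=2\pi(C_0-2h)^{-3/2}$. Choose $\eta>0$ so small that $2/(C_0-6\eta)<1$ and no orbit with $|h|\le3\eta$ is circular. All these orbits stay in $r_1\le2/(C_0-6\eta)$.

At their apocentres $r_1'=0$ and $r_1''<0$. The apocentres therefore form a transversal section $\Sigma$, with coordinates $(\theta,h)$. The return map is
\[
P_0(\theta,h)=(\theta-T(h),h),\qquad T'(h)>0 .
\]

For $(\mu,C)$ near $(0,C_0)$, the section $\Sigma\subset\{r_1'=0\}$ and its return map $P$ persist, and $P$ is close to $P_0$ in any prescribed $C^l$ norm. Orbits starting in $\Sigma\cap\{|h|\le3\eta\}$ stay in $r_1\le\rho$ until they return, for some fixed $\rho<1$. The form $\varpi\cdot d\zeta=r_1'\,dr_1+h\,d\theta$ restricts to $h\,d\theta$ on $\Sigma$, so $P$ is exact area preserving.

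By the twist theorem, $P$ has an invariant curve in $\eta<h<2\eta$ and another in $-2\eta<h<-\eta$. The annulus between them is invariant. At $\mu=0$ the ejection orbits have $h=0$. Hence, for $(\mu,C)$ near $(0,C_0)$, every ejection orbit stays in $r_1\le\rho$ until it first meets $\Sigma$, and it meets $\Sigma$ at a point with $|h|<\eta$. It then remains in $r_1\le\rho$ forever.

The last sentence of the theorem now follows from Theorem~\ref{thm:exist}.
\end{proof}

\section{Transversality and uniqueness}\label{sec:trans}

\subsection{The miss distance}

\begin{lemma}\label{lem:F}
Near each $(\varphi_*,C_*)\in Z$ there is a real function $F(\varphi,C)$, analytic in $\varphi$, $C$ and $\mu$, with the following properties.
\begin{enumerate}
\item The orbit $w_\varphi$ is direct if and only if $F=0$. In that case it is transverse if and only if $\partial_\varphi F\ne0$.
\item The orbit first leaves $\Delta$ through the semicircle if $F>0$, and through the segment $(0,1)$ if $F<0$.
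\end{enumerate}
\end{lemma}

\begin{proof}
Use a Levi-Civita coordinate $\zeta$ at $m_2$, rotated so that $w_{\varphi_*}$ crosses $\zeta=0$ in the positive real direction. Near $0$, the lift of $\Delta$ which contains the incoming orbit is a curvilinear sector of opening $\pi/4$. By Lemma~\ref{lem:start} and the symmetry $R$, the negative real direction points strictly into this sector.

So there are $c>0$ and a small disc about $0$ in which the sector lies in $\operatorname{Re}\zeta<0$, the lift of the semicircle satisfies $\operatorname{Im}\zeta\ge c|\operatorname{Re}\zeta|$, and the lift of the segment satisfies $\operatorname{Im}\zeta\le-c|\operatorname{Re}\zeta|$.

Shrink the disc if necessary. For $(\varphi,C)$ near $(\varphi_*,C_*)$, the orbit stays in $\Delta$ until it enters the disc. Inside the disc it is a graph over the real axis, with slope less than $c$ in absolute value. Let $F$ be the value of $\operatorname{Im}\zeta$ where the orbit crosses $\operatorname{Re}\zeta=0$. The claims follow, since the collision manifold meets the section $\operatorname{Re}\zeta=0$ in the curve $\operatorname{Im}\zeta=0$.
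\end{proof}

\subsection{The range $C\le1$}

Put $A=\alpha_1r_1^2+\alpha_2r_2^2=U-M$, which is positive in $\Delta$. By Jensen's inequality, $MU^2\ge1$. The inequality of arithmetic and geometric means then gives
\begin{equation}\label{eq:amgm}
aM+bU\ge3\,(ab^2/4)^{1/3}\qquad(a,b>0).
\end{equation}
In particular, for $C\le1$,
\begin{equation}\label{eq:vA}
v^2-A=2M+U-C\ge3\cdot2^{-1/3}-1>\tfrac43 .
\end{equation}

Let $\theta_1,\theta_2$ be the angles of the triangle $0,1,w$ at $0$ and at $1$, and let $\beta=\theta_1+\theta_2$. In $\overline\Delta$ the level sets of $\beta>0$ are circular arcs $\Gamma_\beta$ from $0$ to $1$, of curvature $2\sin\beta$. The semicircle is $\Gamma_{\pi/2}$.

\begin{lemma}\label{lem:barrier}
Let $C\le1$ and $\pi/3\le\beta\le\pi/2$. Suppose an orbit is tangent to $\Gamma_\beta$ at an interior point, and $r_1'>0$ there. Then it lies strictly outside $\Gamma_\beta$ just before and just after the tangency.
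\end{lemma}

\begin{proof}
As $r_1'>0$, the orbit moves clockwise along the arc. If $\nu$ is the outer unit normal of the arc, then $(w-a_j)\cdot\nu=r_j^2\sin\beta$. By \eqref{eq:motion}, the clockwise curvature of the orbit is $2/v+A\sin\beta/v^2$. This is less than $2\sin\beta$, because \eqref{eq:vA} gives
\[
(2v^2-A)\sin\beta>\tfrac{\sqrt3}2\big(v^2+\tfrac43\big)\ge2v.\qedhere
\]
\end{proof}

Along a direct orbit, $Y_1=r_1r_1'$ and $Y_2=-r_2r_2'$ are positive. Since $r_1^2-r_2^2=2x-1$, we have $Y_1+Y_2=x'$.

\begin{lemma}\label{lem:flat}
If $C\le1$, then $4y<x'$ along every direct orbit.
\end{lemma}

\begin{proof}
Near ejection, $\theta_1=\varphi-t+O(t^2)$ while $\theta_2\sim\kappa t^{2/3}\sin\varphi$. So $\beta$ exceeds its initial value for small $t$. By the symmetry $R$, it exceeds its final value shortly before collision. Hence $\beta$ has its maximum at an interior time, and Lemma~\ref{lem:barrier} shows that $\beta<\pi/3$ throughout. By convexity of $1/\sin$,
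\[
\frac{r_1+r_2}y=\frac1{\sin\theta_1}+\frac1{\sin\theta_2}\ge\frac2{\sin(\beta/2)}>4 .
\]
Finally $|r_j'|>1$ by Lemma~\ref{lem:mono} and \eqref{eq:sigma}, so $x'=Y_1+Y_2>r_1+r_2$.
\end{proof}

We now linearize along a direct orbit, defined for $0<t<T$. Write $w'=ve$ with $e=e^{i\psi}$, and set
\[
\ell_j=(w-a_j)\cdot(iw')=r_j^2-h_j>0,\qquad \chi=\frac{\alpha_1\ell_1+\alpha_2\ell_2}{v^2}>0 .
\]
The normal component of \eqref{eq:motion} reads $\psi'=-2-\chi$. Let
\[
\Theta=3(\psi')^2+6\psi'+4-(ie)\cdot\nabla^2\Omega\,(ie).
\]
The following lemma is proved in the appendix.

\begin{lemma}\label{lem:hill}
The normal displacement $n=\partial_\varphi w_\varphi\cdot(ie)$ satisfies Hill's equation $n''+\Theta n=0$. The function $n_0=\big(w(1-w)\big)\cdot e$ satisfies
\begin{equation}\label{eq:n0}
v\,(n_0''+\Theta n_0)=-(2v^2-A)x'+(4v^2+2A)y+(2A-v^2)y\chi-3y(m_1\ell_1+m_2\ell_2).
\end{equation}
\end{lemma}

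\begin{lemma}\label{lem:pos}
If $C\le1$, then $\partial_\varphi F>0$ at every direct orbit.
\end{lemma}

\begin{proof}
Since $w(1-w)=r_2^2\,w+r_1^2(1-w)$, we have $n_0=(r_2^2Y_1+r_1^2Y_2)/v>0$. We first show that
\begin{equation}\label{eq:super}
n_0''+\Theta n_0<0 .
\end{equation}
Expanding in $x'$ and $y'$, we find
\[
y\ell_1=r_1^2x'-xY_1,\qquad y\ell_2=r_2^2x'-(1-x)Y_2 .
\]
Thus $0<y\chi<Ax'/v^2<x'$, by \eqref{eq:vA}. Insert this and $y<x'/4$ into \eqref{eq:n0}, and drop the last term. We obtain
\[
v\,(n_0''+\Theta n_0)<-x'\min\big\{v^2-\tfrac32A,\ 2v^2-\tfrac72A\big\}.
\]
By \eqref{eq:amgm} both entries are positive:
\begin{align*}
v^2-\tfrac32A&=\tfrac52M+\tfrac12U-C\ge3(5/32)^{1/3}-1>0,\\
2v^2-\tfrac72A&=\tfrac{11}2M+\tfrac12U-2C\ge3(11/32)^{1/3}-2>0 .
\end{align*}
This proves \eqref{eq:super}.

Let $W=n'n_0-nn_0'$. By \eqref{eq:exp}, each of $n$ and $n_0$ is $t^{2/3}$ times an analytic function of $t^{1/3}$ whose value at $0$ is $\kappa$. So $W\to0$ and $n/n_0\to1$ as $t\to0^+$. While $n>0$ we have
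\[
W'=-n\,(n_0''+\Theta n_0)>0,\qquad (n/n_0)'=W/n_0^2>0 .
\]
Hence $n>0$ on all of $(0,T)$, and $W$ is bounded below by a positive constant near $T$.

As $t\to T$, both $n_0$ and $r_2$ are comparable to $(T-t)^{2/3}$. Integrating $W/n_0^2$ gives $n/n_0\ge c\,(T-t)^{-1/3}$ for some $c>0$. So $n/\sqrt{r_2}$ is bounded below by a positive constant near $T$. Now $n/(2\sqrt{r_2})$ is the normal displacement in the Levi-Civita coordinate at $m_2$, and it tends to $\partial_\varphi F$ as $t\to T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}, part 1]
By Lemmas~\ref{lem:F} and~\ref{lem:pos}, every direct orbit is transverse. So the nonempty compact set $Z_C$ is finite.

For $\varphi\in(0,\pi/2)\setminus Z_C$, Lemma~\ref{lem:mono} shows that the orbit leaves $\Delta$ in finite time, through the open segment or the open semicircle, with $r_1'>0$. This exit is transversal. On the semicircle this is Lemma~\ref{lem:barrier}. At a tangency with the segment we would have $y''=-2x'<0$, so that $y<0$ just before the exit, which is impossible. Hence the two kinds of exit define disjoint open sets of angles.

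Suppose $\varphi_1<\varphi_2$ are consecutive points of $Z_C$. By Lemmas~\ref{lem:F} and~\ref{lem:pos}, angles just above $\varphi_1$ exit through the semicircle, and angles just below $\varphi_2$ exit through the segment. This contradicts the connectedness of $(\varphi_1,\varphi_2)$. So the direct orbit is unique. Analytic dependence follows from the implicit function theorem.
\end{proof}

\subsection{Continuation past $C=2$}

\begin{proof}[Proof of Theorem~\ref{thm:trans}, part 2]
Fix $C_0\le2$. At an accumulation point of $Z_{C_0}$, the analytic function $F(\cdot,C_0)$ vanishes identically. So the set of accumulation points is open and closed in $(0,\pi/2)$. As $Z_{C_0}$ is compact, this set is empty, and $Z_{C_0}$ is finite.

Near each of its points, the Weierstrass preparation theorem writes $F$ as a nonvanishing function times a monic polynomial in $\varphi$. The coefficients are real analytic in $C$. The number of simple complex roots of this polynomial is constant for $C$ in a small punctured complex neighbourhood of $C_0$. For real $C$, the nonreal simple roots come in conjugate pairs. Hence the parity of the number of simple real roots is the same for all real $C\neq C_0$ near $C_0$, on both sides of $C_0$.

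By Lemma~\ref{lem:F}, these simple real roots give transverse direct orbits. By the compactness in Lemma~\ref{lem:shoot}, they give all such orbits when $C\le2$ is near $C_0$.

Cover $[1,2]$ by finitely many of these neighbourhoods. For $C\le1$ there is exactly one transverse direct orbit. Therefore their number is odd for every $C\le2$ outside a finite set $E\subset(1,2]$. Taking $C_0=2$, we see that the number of simple real roots is also odd for $2<C<2+\varepsilon$, if $\varepsilon$ is small.
\end{proof}

\section{Infinitely many ejection-collision orbits}\label{sec:inf}

In this section $C<\mu(1-\mu)$. We regularize both collisions at once by the Thiele--Burrau map \cite{Sz}
\[
w=\sin^2(\zeta/2),\qquad |dw/d\zeta|^2=r_1r_2 .
\]
It takes $\R$ onto the segment $[0,1]$, the even multiples of $\pi$ to $m_1$, and the odd multiples to $m_2$. Its deck group is generated by $\zeta\mapsto-\zeta$ and $\zeta\mapsto\zeta+2\pi$.

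By the Maupertuis principle, orbits with Jacobi constant $C$ are, up to parameterization, the extremals of the action $\int\mathcal F$, where
\[
\mathcal F=\sqrt{2\Omega-C}\;|dw|+\lambda,\qquad\lambda=(w-\mu)\wedge dw .
\]
The function $r_1r_2(2\Omega-C)$ is analytic and positive on the $\zeta$ plane, and
\[
2\Omega-C=|w-\mu|^2+2U+\mu(1-\mu)-C>|w-\mu|^2 .
\]
So $\mathcal F$ lifts to an analytic Finsler metric of Randers type on the $\zeta$ plane, invariant under the deck group. For large $|w|$ we have $\mathcal F\ge c|dw|/|w|$ with $c>0$. By periodicity, $\mathcal F\ge c'|d\zeta|$ everywhere with $c'>0$, so the metric is complete. By the Hopf--Rinow theorem \cite[Chapter 6]{BCS}, any two points are joined by a minimizing geodesic. Such a geodesic is a simple curve.

Conjugation followed by reversal of a path preserves the action. Hence the Finsler distance satisfies $\dist(p,q)=\dist(q,p)$ for real $p,q$.

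A geodesic tangent to $\R$ leaves $\R$ to the right of its direction of motion. Away from $\pi\mathbb Z$ this follows from $y''=-2x'$. At points of $\pi\mathbb Z$ it follows from Lemma~\ref{lem:start}, which applies to either primary. By analyticity, a geodesic meets $\R$ at isolated times. We call an arc between two consecutive meetings an \emph{excursion}, and the Euclidean distance between its endpoints its \emph{width}.

\begin{lemma}\label{lem:exc}
The excursions of a minimizing geodesic have the following properties.
\begin{enumerate}
\item Those in the upper half plane run from left to right, and those in the lower half plane run from right to left.
\item Consecutive excursions lie in opposite half planes.
\item Of two consecutive excursions, at least one has width at most $2\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Close an excursion with a real segment, on which $\lambda=0$. Since $d\lambda=2\,dx\wedge dy$, the integral of $\lambda$ over the resulting Jordan curve is positive if the curve runs counterclockwise. In that case the conjugate arc has the same endpoints and smaller action. So the curve runs clockwise.

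2. By symmetry, suppose that consecutive excursions, from $p$ to $q$ and from $q$ to $r$, both lie in the upper half plane. Then $p<q<r$, and the geodesic is tangent to $\R$ at $q$. If the tangent points to the right, the geodesic enters the lower half plane, a contradiction. If it points to the left, the second excursion starts inside the Jordan domain of the first and ends outside it. This contradicts simplicity.

3. Let $\gamma:[0,1]\to\mathbb C$ be an upper excursion from $a$ to $b>a+2\pi$. Following Hopf's secant argument \cite{Ho}, consider
\[
f(s_1,s_2)=\gamma(s_2)-\gamma(s_1)-2\pi,\qquad 0\le s_1\le s_2\le1 .
\]
On the diagonal, $f=-2\pi$. Along the side $s_1=0$, it goes from $-2\pi$ to $b-a-2\pi>0$ through the upper half plane. Along the side $s_2=1$, it returns through the lower half plane. So $f$ has a zero with $s_1<s_2$.

Delete $\gamma|_{[s_1,s_2]}$ and translate the last piece by $-2\pi$. This gives
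\[
\dist(a+2\pi,b)=\dist(a,b-2\pi)<\dist(a,b).
\]
By conjugation and reversal, the same holds for the endpoints of a lower excursion.

Now suppose that consecutive excursions, from $p$ to $q$ and from $q$ to $r$, both have width greater than $2\pi$. By parts 1 and 2, the points $p$ and $r$ are on the same side of $q$. Let $\tilde q$ be the point $q$ moved by $2\pi$ towards them. Then
\[
\dist(p,\tilde q)+\dist(\tilde q,r)<\dist(p,q)+\dist(q,r)=\dist(p,r),
\]
which is impossible.
\end{proof}

\begin{lemma}\label{lem:ray}
A minimizing geodesic ray which starts on $\R$ meets $\R$ in a bounded set.
\end{lemma}

\begin{proof}
We may assume that there are infinitely many meetings $p_0,p_1,\dots$. Let $I_k$ be the interval between $p_k$ and $p_{k+1}$. The excursions alternate in direction, so one of $I_k$ and $I_{k+1}$ strictly contains the other.

Suppose that $I_{k+1}\subset I_k$ for some $k$. The excursion which starts at $p_{k+2}$ lies in the same half plane as the one which starts at $p_k$, has the same direction, and cannot cross it. So $I_{k+2}\subset I_{k+1}$. By induction, all later meetings lie in $I_k$.

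Otherwise the intervals $I_k$ increase. By Lemma~\ref{lem:exc} they all have length at most $2\pi$, so their union is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
For odd $k>0$, let $\gamma_k$ be a minimizing geodesic from $0$ to $k\pi$. It contains an arc which goes from an even to an odd multiple of $\pi$ and meets no multiple of $\pi$ in between. This arc projects to an orbit from $m_1$ to $m_2$.

Suppose there are only finitely many such orbits. After applying deck transformations, infinitely many of the $\gamma_k$ contain one and the same arc. They are then subarcs of a single complete geodesic $\Gamma$. Split $\Gamma$ into two halves at the initial point of the common arc.

The endpoints of $\gamma_k$ are real and $k\pi$ apart. So on one of the two halves these endpoints form an unbounded set. That half is minimizing, since each of its compact subarcs lies in some $\gamma_k$. After conjugation and reversal, if necessary, it is a forward ray. This contradicts Lemma~\ref{lem:ray}.
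\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:hill}}

For any vector field $\eta(t)$ along an orbit, the function $n=\eta\cdot(ie)$ satisfies
\begin{equation}\label{eq:id}
n''+\Theta n=(\eta''+2i\eta'-\nabla^2\Omega\,\eta)\cdot(ie)-\frac{2(\psi'+1)}v\,(w'\cdot\eta'-\nabla\Omega\cdot\eta).
\end{equation}
By linearity it suffices to check two cases.
\begin{itemize}
\item If $\eta=fw'$, the two terms on the right are $2f'v(\psi'+1)$ and its negative.
\item If $\eta=n\,ie$, use $\nabla\Omega\cdot(ie)=v(\psi'+2)$. The two terms are $n''-\big((\psi')^2+2\psi'+(ie)\cdot\nabla^2\Omega\,(ie)\big)n$ and $4(\psi'+1)^2n$.
\end{itemize}
For $\eta=\partial_\varphi w_\varphi$ both terms vanish, by the linearization of the two equations in \eqref{eq:motion}. This gives Hill's equation.

Next take $\eta=\xi(w)$, where $\xi=iw(1-w)$, so that $\eta\cdot(ie)=n_0$. The complex derivative is $\xi_w=i(1-2w)$, and
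\[
\operatorname{Re}\xi_w=2y,\qquad (w-a_j)\cdot\xi=r_j^2y,\qquad \xi-\xi_w(w-a_j)=i(w-a_j)^2=ir_j^2-2y(w-a_j).
\]
The first two identities give
\[
w'\cdot\eta'-\nabla\Omega\cdot\eta=(2v^2+A)y .
\]
We also have
\[
\eta''+2i\eta'=-2i(w')^2+\xi_w\nabla\Omega,\qquad
\nabla^2\Omega\,\xi=\sum_j\big(-\alpha_j\xi+3m_jr_j^{-3}y\,(w-a_j)\big).
\]
Using the third identity and $m_jr_j^{-3}=\alpha_j+m_j$, we obtain
\[
\eta''+2i\eta'-\nabla^2\Omega\,\eta=-2i(w')^2+iA-y\sum_j(5\alpha_j+3m_j)(w-a_j).
\]
The scalar product of this vector with $iw'$ is
\[
-(2v^2-A)x'-5v^2y\chi-3y(m_1\ell_1+m_2\ell_2).
\]
Multiply \eqref{eq:id} by $v$. Since $-2(\psi'+1)=2(1+\chi)$, the second term on the right contributes $2(1+\chi)(2v^2+A)y$. The sum of the two contributions is the right side of \eqref{eq:n0}. \qed

\end{document}
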